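\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\Be}{\mathcal B}
\newcommand{\Fl}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\macd}[2]{j^{#1}_{#2}(\mathrm{sgn})}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
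\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cone}{Cone}

\title{Macdonald representations, orbital varieties, and bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a finite Weyl group. The product of the positive roots of any root
subsystem generates an irreducible Macdonald representation of $W$. We prove
that every Macdonald representation has a basis of Joseph polynomials in which
the products coming from all conjugates of the subsystem have nonnegative
coefficients. The basis is defined by orbital varieties over a field whose
characteristic depends on the subsystem. Apart from one class of subsystems in
type $E_8$, the coefficients are multiplicities in an explicit degeneration. We
also prove that the noncrossing basis of Green and Xu in types $E_7$, $E_8$, and
$D_n$ for $n$ even is exactly the basis of Joseph polynomials in characteristic
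$2$. This identifies their coefficients with composition multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Every positive root is a nonnegative combination of simple roots. Green and Xu
\cite{GX} found the same behaviour in higher degree: in types $E_7$, $E_8$, and
$D_n$ for $n$ even, every product of a maximal set of orthogonal positive roots
is a nonnegative integer combination of certain \emph{noncrossing} products.
They asked whether the coefficients can be explained by a categorification
\cite[Remark 5.8 (i)]{GX}. This paper has two aims. The first is to show that
positivity of this kind holds for every root subsystem of every Weyl group. The
second is to identify the objects that the coefficients of Green and Xu count.

Let $\Phi$ be a reduced crystallographic root system, with positive roots
$\Phi^+$, Weyl group $W$, and root lattice $Q=\Z\Phi$. Write
$S=\bigoplus_m S^m$ for the symmetric algebra of $\Q\otimes Q$. By a
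\emph{subsystem} we mean any subset $\Psi\subseteq\Phi$ that is stable under the
reflections in its own elements; it need not be closed under addition. We always
give $\Psi$ the positive system $\Psi^+=\Psi\cap\Phi^+$, and we set
\[
\pi_\Psi=\prod_{\al\in\Psi^+}\al\in S .
\]

\begin{defn}\label{def:mac}
The \emph{Macdonald representation} $\macd{\Phi}{\Psi}$ is the span of the orbit
$W\pi_\Psi$. We call the elements $\pi_{w\Psi}$, for $w\in W$, the
\emph{positive Macdonald roots} of type $\Psi$.
\end{defn}

The module $\macd{\Phi}{\Psi}$ is absolutely irreducible \cite{Mac}. Since
$w(\pi_\Psi)=\pm\pi_{w\Psi}$, it is spanned by the positive Macdonald roots.
These are positive roots if $\Psi$ has type $A_1$, Specht polynomials if $\Phi$
has type $A$, and the positive \emph{$n$-roots} of \cite{GX} if $\Phi$ is simply
laced of rank $n$ and $\Psi$ has type $nA_1$.

Our substitutes for simple roots are \emph{Joseph polynomials}, which are the
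equivariant classes of orbital varieties. We define them over an algebraically
closed field of any characteristic $p$. When $p$ is the ratio of the squared
root lengths, we first replace the Lie algebra by a split form of it. The main
result, Theorem \ref{thm:main}, says that for every subsystem $\Psi$ of an
irreducible root system, there is a characteristic in which
$\macd{\Phi}{\Psi}$ has a basis of Joseph polynomials and every positive
Macdonald root has nonnegative coefficients in this basis.

The proof uses the fact that in a bad characteristic, many more subsystems occur
in centralizers of semisimple elements than in characteristic zero. We take the
asymptotic cone of the Borel orbit of such an element, and show that its
components are orbital varieties (Theorem \ref{thm:degen}). Repeating this
construction reaches every subsystem except $A_5+A_2+A_1$ in $E_8$ (Proposition
\ref{prop:adm}), and shows that the coefficients are multiplicities of
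irreducible components. The one remaining case follows from work of Joseph in
characteristic zero. There we obtain only nonnegative \emph{rational}
coefficients.

For $n$-roots we can say more. Theorem \ref{thm:nroots} shows that the
noncrossing $n$-roots are equal, with no rescaling, to the Joseph polynomials in
characteristic $2$ that lie in $\macd{\Phi}{nA_1}$. Each positive $n$-root
$\gamma$ determines a cone, the multiplicities of whose components are the
coefficients of $\gamma$ in the noncrossing basis. In particular, $\gamma$ is
noncrossing if and only if its cone is irreducible and generically reduced.
Outside type $D_4$, no such description exists over the complex numbers (Section
\ref{sec:needtwo}).

Several earlier works are close to this one. In characteristic zero, Joseph
\cite{Jos} and Hotta \cite{Hot} showed that Joseph polynomials form bases of
Springer representations. Joseph's results on highest weight modules also imply
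rational positivity for $\pi_\Psi$ whenever $\Psi$ is the integral root system
of a weight; we recall the argument in the proof of Theorem \ref{thm:main}. This
hypothesis fails for many subsystems, including $7A_1$ in $E_7$ and $8A_1$ in
$E_8$. In type $A$, Rhoades \cite{Rho} proved that two-row rectangular
polytabloids expand positively into webs, and Spink and Tewari \cite{ST} have
recently studied the geometry of the expansion of Specht polynomials into Joseph
polynomials.

The link between truncated induction and nilpotent orbits in bad characteristic
goes back to Spaltenstein \cite{Spa}, and Lusztig \cite{Lus} describes the
resulting sets of irreducible representations. Those results concern isomorphism
classes of representations, whereas ours concern bases and coefficients. The
split form of the Lie algebra comes from Kato's work in type $C$ \cite{Kat},
which shows that one particular Macdonald root for each bipartition is
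proportional to a Joseph polynomial; see \cite{Ant} for type $F_4$. The use of
asymptotic cones of semisimple orbits follows Borho and Kraft \cite{BK}.

The paper is arranged as follows. Section \ref{sec:review} sets up the groups and
modules that we need. Section \ref{sec:joseph} gives a short account of Joseph
polynomials that is valid in every characteristic, and Section \ref{sec:pos}
proves the positivity theorem. Section \ref{sec:nroots} treats $n$-roots. We
finish with examples in Section \ref{sec:examples} and open questions in Section
\ref{sec:conclusions}.

\section{Review of groups and equivariant classes}\label{sec:review}

In this section we attach a group and a module to a root system and a field.
Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and
$N=|\Phi^+|$.

\subsection{The ambient module}
Let $G$ be the adjoint semisimple group over $k$ with root system $\Phi$. Let
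$T$ be a maximal torus, let $U_\al=\{u_\al(c):c\in k\}$ be the root subgroups,
and let $B=TU$ be the Borel subgroup containing the $U_\al$ with $\al\in\Phi^+$.
We have $\ft=\Lie T=\Hom(Q,k)$. For a Chevalley system of root vectors $e_\al$
in $\fg=\Lie G$, the adjoint action is given by
\begin{equation}\label{eq:chev}
\begin{gathered}
u_\al(c)\,t=t-c\,\al(t)e_\al,\qquad
u_\al(c)\,e_{-\al}=e_{-\al}\pm c\,h_\al\pm c^2e_\al,\\
u_\al(c)\,e_\be=\sum_{j\ge0}\pm\binom{r+j}{j}c^je_{\be+j\al}
\qquad(\be\ne\pm\al).
\end{gathered}
\end{equation}
Here $t\in\ft$, $h_\al=\langle\,\cdot\,,\al^\vee\rangle\in\ft$, and $r$ is the
largest integer with $\be-r\al\in\Phi$.

Suppose that $\Phi$ is irreducible. We call $p$ \emph{special} for $\Phi$ if
$p=2$ and $\Phi$ has type $B_n$, $C_n$ ($n\ge2$) or $F_4$, or if $p=3$ and
$\Phi$ has type $G_2$. In this case, let $\ft'\subset\ft$ be the common kernel
of the long roots, and let $I$ be the span of $\ft'$ and the short root vectors.

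\begin{lemma}
If $p$ is special, then $I$ is a $G$-submodule of $\fg$.
\end{lemma}

\begin{proof}
We use \eqref{eq:chev}. The first formula shows that $u_\al(c)\ft'\subseteq I$.
If $\al$ is short, then $\langle\be,\al^\vee\rangle\in p\Z$ for all long roots
$\be$, so $h_\al\in\ft'$. Finally, suppose that $\be$ is short and $\be+j\al$ is
long, with $j>0$. Then the $\al$-string through $\be$ has $p+1$ elements, of
which only the two ends are long. Hence $r+j=p$ and $0<j<p$, and the binomial
coefficient vanishes in $k$.
\end{proof}

\begin{defn}
If $\Phi$ is irreducible, we set $\VV(\Phi)=I\oplus\fg/I$ if $p$ is special, and
$\VV(\Phi)=\fg$ otherwise. In general, $\VV=\VV(\Phi)$ is the direct sum of
these modules over the components of $\Phi$. We write
\[
\fn=\fn(\Phi)=\bigoplus_{\al\in\Phi^+}\VV_\al
\qquad\text{and}\qquad \fb=\VV_0\oplus\fn .
\]
\end{defn}

The nonzero weights of $\VV$ are the roots, each with multiplicity one, and
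$\fn$ and $\fb$ are $B$-stable. If $\Phi$ is simply laced, they are the Lie
algebras of $U$ and $B$.

If $p$ is special and $t=(t_1,t_2)\in\VV_0=\ft'\oplus\ft/\ft'$, we define
$\al(t)$ to be $\al(t_1)$ for short $\al$ and $\al(t_2)$ for long $\al$. The
first formula of \eqref{eq:chev} then holds in $\VV$ in all cases.

Each root $\al$ is a nonzero linear form on $\VV_0$. To see this, we may assume
by symmetry that $\al$ is simple, and consider the element of $\ft$ that reads
off the coefficient of $\al$. If $p$ is special and $\al$ is short, this element
lies in $\ft'$, because the coefficient of a short simple root in a long root is
divisible by $p$.

\subsection{Vectors of weight zero}
For $t\in\VV_0$, let $\Phi_t=\{\al\in\Phi:\al(t)=0\}$. Let $M$ be the group
generated by $T$ and the $U_\al$ with $\al\in\Phi_t$, and let
$\fn_M=\bigoplus_{\al\in\Phi_t^+}\VV_\al$. Let $U^t$ be the product, in some
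fixed order, of the $U_\al$ with $\al\in\Phi^+\setminus\Phi_t$.

\begin{lemma}\label{lem:stab}
Let $t\in\VV_0$.
\begin{enumerate}
\item[{\rm (i)}] The group $M$ fixes $t$. It is connected and reductive, with
root system $\Phi_t$ and Borel subgroup $B_M=B\cap M$. In particular, $\Phi_t$
is a subsystem.
\item[{\rm (ii)}] The space $\fn_M$ is a $B_M$-module isomorphic to
$\fn(\Phi_t)$.
\item[{\rm (iii)}] The map $\varphi_t:U^t\times\fn_M\to\fn$ given by
$\varphi_t(u,y)=u(t+y)-t$ is a $T$-equivariant isomorphism of varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $M$ fix $t$, so $\Lie M$ annihilates $t$. Since $e_\al$ sends
$t$ to $-\al(t)e_\al$, the roots of $\Lie M$ are exactly the elements of
$\Phi_t$. The unipotent radical of $M$ is normalized by $T$, so if it were
nontrivial it would contain some $U_\al$ with $\al\in\Phi_t$. Since
$-\al\in\Phi_t$, it would also contain the $M$-conjugate $U_{-\al}$, which is
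impossible. This proves (i).

The subspace $\VV_0\oplus\bigoplus_{\al\in\Phi_t}\VV_\al$ is $M$-stable, because
it is either $\Lie M$ or the associated graded module of $\Lie M$ for the
filtration induced by $I$. Hence $\fn_M$ is $B_M$-stable. The map from $M$ to
its adjoint group identifies the Lie algebras of their maximal unipotent
subgroups. On a component of $\Phi_t$ with one root length, the filtration of
this Lie algebra is trivial. On a component with two root lengths, it is the
filtration used to define $\VV(\Phi_t)$. This proves (ii).

The map $\varphi_t$ is $T$-equivariant, and its source and target are affine
spaces on which a strictly dominant cocharacter acts with positive weights. Its
differential at the origin is
$((c_\al),y)\mapsto y-\sum c_\al\al(t)e_\al$, which is invertible. By the graded
Nakayama lemma, $\varphi_t$ is a closed embedding, and (iii) follows by
comparing dimensions.
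\end{proof}

\subsection{Equivariant classes}
We use $T$-equivariant Chow groups with rational coefficients, which are
available in every characteristic \cite{EG,Bri}. We need three standard facts.

\begin{enumerate}
\item[(E1)] If $E$ is a $T$-module, then $A_T^*(E)=S$. The class $[C]_E$ of a
$T$-stable subvariety $C$ of codimension $m$ lies in $S^m$. If $C$ is a
subspace, its class is the product of the weights of $E/C$. In general, a
Gr\"obner degeneration shows that $[C]_E$ is a nonempty sum of such products
\cite[Chapter 8]{MS}.
\item[(E2)] Let $X$ be a smooth $T$-variety, and let $Y\subseteq\mathbb
A^1\times X$ be an irreducible closed $T$-stable subvariety that dominates
$\mathbb A^1$, on which $T$ acts trivially. Then the scheme-theoretic fibres
$Y_0$ and $Y_1$ have pure dimension $\dim Y-1$, and they have the same class.
\item[(E3)] Let $X$ be a smooth projective $T$-variety with finitely many fixed
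points. The pushforward of a class $\xi$ along $E\times X\to E$ is
$\sum_y\xi|_y/e_y$. Here $\xi|_y\in S$ is the restriction to the fixed point
$(0,y)$, and $e_y$ is the product of the tangent weights of $X$ at $y$. The same
formula holds fibrewise for a $\mathbb P^1$-bundle.
\end{enumerate}

\section{Joseph polynomials in arbitrary characteristic}\label{sec:joseph}

The purpose of this section is to prove that Joseph polynomials form bases of
irreducible representations (Theorem \ref{thm:joseph}). This is due to Joseph
and Hotta in characteristic zero. We include a proof that applies equally to bad
characteristic and to the modules $I\oplus\fg/I$. It uses the familiar
specialization of graphs to the Steinberg variety \cite[Chapter 3]{CG}, but it
needs no information about nilpotent orbits.

\subsection{Orbital varieties}

\begin{defn}
For $w\in W$, let $C_w$ be the closure of $B(\fn\cap w\fn)$. A subvariety of
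$\fn$ of the form $C_w$ is called an \emph{orbital variety}, and its class
$J_C=[C]_\fn$ is called a \emph{Joseph polynomial} of $\Phi$ in characteristic
$p$.
\end{defn}

Different elements of $W$ may give the same orbital variety. By (E1), each $J_C$
is a nonzero polynomial in the simple roots with nonnegative integer
coefficients. The longest element of $W$ gives the orbital variety $\{0\}$,
whose Joseph polynomial is $\pi_\Phi$.

Let $\Fl=G/B$. For $x\in\VV$, let $\Fl_x=\{gB\in\Fl:x\in g\fb\}$. The function
$\dim\Fl_x$ is invariant under $G$ and under nonzero scalars. It is upper
semicontinuous, because the $\Fl_x$ are the fibres of a proper map. Set
\[
\Lambda=\{(x,gB)\in\fn\times\Fl: x\in g\fb\},
\]
and let $\pr:\fn\times\Fl\to\fn$ be the projection.

\begin{lemma}\label{lem:dim}
Let $C$ be an irreducible closed subvariety of $\fn$ of codimension $m$.
\begin{enumerate}
\item[{\rm (i)}] The variety $\Lambda$ has one irreducible component $\Lambda_w$
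for each $w\in W$. We have $\dim\Lambda_w=N$ and $\pr(\Lambda_w)=C_w$.
\item[{\rm (ii)}] If $\dim\Fl_x\ge d$ for all $x\in C$, then $d\le m$.
\item[{\rm (iii)}] The variety $C$ is orbital if and only if $\dim\Fl_x\ge m$
for all $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the Schubert cell $BwB/B$, the variety $\Lambda$ is a vector bundle with
fibre $\fn\cap w\fb=\fn\cap w\fn$, of dimension $N-\ell(w)$. Taking $\Lambda_w$
to be the closure of this bundle proves (i).

Under the hypothesis of (ii), some component of $\Lambda\cap\pr^{-1}(C)$ maps
onto $C$ and has dimension at least $N-m+d$. Hence $d\le m$. If $d=m$, this
component is some $\Lambda_w$, and $C=C_w$. Conversely, if $C=C_w$, then every
fibre of $\Lambda_w\to C$ has dimension at least $m$.
\end{proof}

For a simple root $\al$, let $P$ be the group generated by $B$ and $U_{-\al}$.
Considering weights shows that $P$ stabilizes both $\fp=\fb\oplus\VV_{-\al}$ and
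the hyperplane $\fu\subset\fn$ spanned by the $\VV_\be$ with $\be\ne\al$.

\begin{prop}\label{prop:hotta}
Let $s$ be the reflection in a simple root $\al$, and let $C$ be an orbital
variety.
\begin{enumerate}
\item[{\rm (i)}] If $C\subseteq\fu$, then $s(J_C)=-J_C$.
\item[{\rm (ii)}] If $C\not\subseteq\fu$, then $s(J_C)-J_C$ is a nonnegative
integer combination of Joseph polynomials $J_{C'}$ with $C'\subseteq\fu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be the codimension of $C$. By Lemma \ref{lem:dim} (iii), we have
$\dim\Fl_x\ge m$ for all $x\in GC$. If $C\subseteq\fu$, then $PC$ is an
irreducible closed subvariety of $\fu$, so Lemma \ref{lem:dim} (ii) forces
$PC=C$. Hence $s$ fixes $[C]_\fu$, and (i) follows from $J_C=\al\,[C]_\fu$.

If $C\not\subseteq\fu$, then $C\cap\fu$ is a Cartier divisor on $C$. Its cycle
$\sum n_iZ_i$ is effective, each $Z_i$ is $B$-stable, and
$\sum n_i[Z_i]_\fu=J_C$. Consider the proper map $P\times_BZ_i\to\fu$. The
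tangent weights of $P/B$ at its fixed points $B$ and $sB$ are $-\al$ and $\al$.
By (E3), the pushforward of the fundamental class is therefore
$(s[Z_i]_\fu-[Z_i]_\fu)/\al$.

On the other hand, this pushforward is zero unless $\dim PZ_i=\dim C$. In that
case it is a positive integer multiple of $[PZ_i]_\fu$, and $PZ_i$ is orbital by
Lemma \ref{lem:dim} (iii). Multiplying by $n_i\al$ and summing over $i$ proves
(ii).
\end{proof}

\subsection{Linear independence}
We identify the fixed points of $\Fl$ with $W$, and we now write
$e_y=\prod_{\al\in\Phi^+}(-y\al)$ for $y\in W$, as in (E3). To a class
$\xi\in A_T^N(\fn\times\Fl)$ we attach the formal sum
\[
a(\xi)=\sum_{y\in W}\frac{\xi|_y}{e_y}\,y,
\]
and we set $a_w=a([\Lambda_w])$. For $\lambda\in Q$, let $L_\lambda$ be the line
bundle $G\times_Bk_\lambda$ on $\Fl$, so that $c_1(L_\lambda)|_y=y\lambda$.

\begin{lemma}\label{lem:aw}
Let $w\in W$, and let $m$ be the codimension of $C_w$.
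\begin{enumerate}
\item[{\rm (i)}] The elements $a_y$, for $y\in W$, form a basis of the group
algebra $\Q W$.
\item[{\rm (ii)}] We have $a_wS^d=0$ for $d<m$, and $a_wS^m=\Q J_{C_w}$.
\item[{\rm (iii)}] If $s$ is a simple reflection, then $a_ws$ lies in the span
of the $a_y$ with $C_y\subseteq C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t\in\VV_0$ with $\Phi_t=\emptyset$, and for $y\in W$ let
$\Gamma_y=\{(ut-t,uyB):u\in U\}$. By Lemma \ref{lem:stab} (iii), this is the
graph of a $T$-equivariant morphism $\fn\to\Fl$ that sends $0$ to $yB$. Hence
$a([\Gamma_y])=y$.

Let $Y$ be the closure of the set of triples $(\tau,\tau x,gB)$ with $\tau\ne0$
and $(x,gB)\in\Gamma_y$. Every point $(\tau,z,gB)$ of $Y$ satisfies
$\tau t+z\in g\fb$, so $Y_0$ is supported on $\Lambda$. By (E2), the class
$[\Gamma_y]$ is an integer combination of the classes of the components of
$\Lambda$. Thus $\Q W$ lies in the span of the $|W|$ elements $a_y$, which
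proves (i).

By (E3), we have $\pr_*(c_1(L_\lambda)^d\cap[\Lambda_w])=a_w(\lambda^d)$. The
left side comes from the equivariant Chow group of $C_w$ in dimension $N-d$. It
therefore vanishes if $d<m$, and is a multiple of $J_{C_w}$ if $d=m$. In the
latter case the multiple is the degree of $L_\lambda$ on the generic fibre of
$\Lambda_w\to C_w$, which is positive when $L_\lambda$ is ample. Since the
powers $\lambda^d$ span $S^d$, this proves (ii).

Let $\al$ be the simple root of $s$, and let $q:\fn\times\Fl\to\fn\times G/P$ be
the projection. Set $\xi=[\Lambda_w]$ and $\eta=c_1(L_{-\al})\cap q^*q_*\xi$. By
(E3), we have $\eta|_y=\xi|_y-\xi|_{ys}$. Since $e_{ys}=-e_y$, this says that
$a(\eta)=a_w(1+s)$.

If $q_*\xi=0$, we are done. Otherwise, $q^*q_*\xi$ is a multiple of the class of
the irreducible variety $\Sigma=q^{-1}q(\Lambda_w)$, which has dimension $N+1$.
Every point $(x,gB)$ of $\Sigma$ satisfies $x\in g\fp$. The image of $x$ in
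$g\fp/g\fb$ defines a $T$-invariant section of $L_{-\al}$ over $\Sigma$, whose
zero set is $\Sigma\cap\Lambda$. Since $\dim\Lambda=N$, the section is nonzero,
and its divisor is a sum of components $\Lambda_y$ with
$C_y\subseteq\pr(\Sigma)=C_w$. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:joseph}
The polynomials $J_C$, as $C$ ranges over the distinct orbital varieties, are
linearly independent. They can be partitioned into bases of pairwise
nonisomorphic irreducible $W$-submodules of $S$.
\end{theorem}

\begin{proof}
Let $C=C_w$ have codimension $m$, and decompose $S^m$ into irreducible
submodules. The element $a_w$ preserves each summand, and it has rank one on
$S^m$ by Lemma \ref{lem:aw} (ii). It is therefore nonzero on exactly one summand
$E_C$, and this summand contains $J_C$.

Let $R_C$ and $R_{<C}$ be the spans of the $a_y$ with $C_y\subseteq C$ and
$C_y\subsetneq C$, respectively. These are right ideals of $\Q W$ by Lemma
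\ref{lem:aw} (iii). By Lemma \ref{lem:aw} (ii), restriction to $E_C$ defines a
nonzero homomorphism of right modules
\[
R_C/R_{<C}\longrightarrow\Hom_\Q(E_C,\Q J_C)\cong E_C^* .
\]
Listing the orbital varieties in an order that refines inclusion gives a
filtration of $\Q W$ with successive quotients $R_C/R_{<C}$. For an irreducible
module $E$, the multiplicity of $E^*$ in $\Q W$ is $\dim E$. Hence there are at
most $\dim E$ orbital varieties $C$ with $E_C\cong E$.

The span of all the Joseph polynomials is $W$-stable by Proposition
\ref{prop:hotta}. Its $E$-isotypic part is spanned by the $J_C$ with
$E_C\cong E$. If this part is nonzero, then it has dimension at least $\dim E$.
It is therefore a single copy of $E$, and these $J_C$ form a basis for it.
\end{proof}

\section{Positivity}\label{sec:pos}

In this section we compare the Joseph polynomials of $\Phi$ with those of a
subsystem $\Psi$. The latter are polynomials in the roots of $\Psi$, so we may
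regard them as elements of $S$.

\subsection{Asymptotic cones}
Let $Z$ be an irreducible closed $T$-stable subvariety of $\fn$, and let $Y$ be
the closure of $\{(\tau,\tau x):\tau\ne0,\ x\in Z\}$ in $\mathbb A^1\times\fn$.
The \emph{asymptotic cone} $\Cone(Z)$ is the scheme $Y_0$. Its ideal is
generated by the top degree parts of the polynomials that vanish on $Z$.

\begin{theorem}\label{thm:degen}
Let $t\in\VV_0$, let $D\subseteq\fn_M$ be an orbital variety of $\Phi_t$, and
let $Z=\varphi_t(U^t\times D)$. Then every irreducible component $C$ of
$\Cone(Z)$ is an orbital variety of $\Phi$, and we have
\[
J_D=\sum_Cn_CJ_C,
\]
where $n_C$ is the multiplicity of $\Cone(Z)$ along $C$.
\end{theorem}

\begin{proof}
Let $m$ be the codimension of $D$ in $\fn_M$. By Lemma \ref{lem:stab} (iii), the
variety $Z$ is closed of codimension $m$ in $\fn$, and its class is $J_D$. By
(E2), the scheme $\Cone(Z)$ has pure codimension $m$ and has the same class. By
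Lemma \ref{lem:dim} (iii), it remains to show that $\dim\Fl_z\ge m$ for all
points $z$ of $\Cone(Z)$.

Write $D$ as the closure of $B_M(\fn_M\cap w\fn_M)$, where $w$ lies in the Weyl
group of $M$. The closure of
\[
\{(bx,bwB_M): b\in B_M,\ x\in\fn_M\cap w\fn_M\}
\]
is an irreducible subvariety of $\fn_M\times M/B_M$. It has the same dimension
as $\fn_M$, and it maps onto $D$. So for each $y\in D$, the cosets $gB_M$ with
$y\in g\fn_M$ form a variety of dimension at least $m$. Since $M$ fixes $t$,
each such $g$ satisfies
\[
t+y=g(t+g^{-1}y)\in g\fb .
\]
The map $M/B_M\to\Fl$ is injective, so $\dim\Fl_{t+y}\ge m$.

If $x\in Z$, then $t+x$ is $U$-conjugate to $t+y$ for some $y\in D$. Hence
$\dim\Fl_{\tau t+\tau x}\ge m$ for all $\tau\ne0$. By upper semicontinuity, we
have $\dim\Fl_{\tau t+z}\ge m$ for every point $(\tau,z)$ of $Y$. Setting
$\tau=0$ completes the proof.
\end{proof}

\subsection{Admissible subsystems}
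We now determine how far Theorem \ref{thm:degen} can be iterated.

\begin{defn}
A subsystem $\Psi$ of $\Phi$ is \emph{$p$-admissible} if there is a chain
$\Phi=\Psi_0\supseteq\Psi_1\supseteq\cdots\supseteq\Psi_r=\Psi$ in which each
$\Psi_{i+1}$ equals $(\Psi_i)_t$ for some $t\in\VV(\Psi_i)_0$, the modules being
taken in characteristic $p$.
\end{defn}

This notion does not involve the positive system, so it is invariant under $W$.

\begin{lemma}\label{lem:lattice}
Let $p$ be a prime that is not special for any component of $\Phi$. If
$\Psi=\Phi\cap\Z\Psi$ and the torsion subgroup of $Q/\Z\Psi$ is a $p$-group,
then $\Psi$ is $p$-admissible.
\end{lemma}

\begin{proof}
If $\Psi\ne\Phi$, then $Q/\Z\Psi$ has a nonzero homomorphism to $k$. This gives
$t\in\ft$ with $\Psi\subseteq\Phi_t\subsetneq\Phi$. The hypotheses still hold
with $\Phi_t$ in place of $\Phi$, so the result follows by induction.
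\end{proof}

We will also use the following form of the theorem of Borel and de Siebenthal
\cite{BdS}. Let $\Phi$ be irreducible, and let $\chi:Q\to\mathbb C^\times$ be a
nontrivial character whose kernel contains a set of roots of full rank. Then the
order of $\chi$ is the coefficient of some simple root in the highest root. Up
to conjugacy, $\Phi\cap\ker\chi$ is obtained by deleting the corresponding node
from the extended Dynkin diagram.

\begin{prop}\label{prop:adm}
Let $\Psi$ be a subsystem of $\Phi$.
\begin{enumerate}
\item[{\rm (i)}] If every component of $\Phi$ has type $A$, $B$, $C$, or $D$,
then $\Psi$ is $2$-admissible.
\item[{\rm (ii)}] If $\Phi$ is irreducible, then $\Psi$ is $p$-admissible for
some $p\in\{2,3,5\}$, unless $\Phi$ has type $E_8$ and $\Psi$ has type
$A_5+A_2+A_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\Phi$ is irreducible and simply laced. Then
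$\Psi=\Phi\cap\Z\Psi$, because the roots of $\Psi$ are the shortest nonzero
vectors of $\Z\Psi$. The subsystem $L=\Phi\cap\Q\Psi$ is parabolic, so the
torsion subgroup of $Q/\Z\Psi$ is $\Z L/\Z\Psi$. This group is a direct sum over
the components of $L$. Components of type $A$ contribute nothing, and $L$ has at
most one other component.

The exponent of a finite abelian group is the order of one of its characters. So
the exponent of $\Z L/\Z\Psi$ is at most $6$, and it is at most $2$ if $\Phi$
has type $A$ or $D$. If it equals $6$, then $L$ has type $E_8$ and $\Psi$ has
full rank in a subsystem of type $A_5+A_2+A_1$, which forces $\Psi$ to equal
that subsystem. In every other case, Lemma \ref{lem:lattice} applies.

We now prove (i). Subsystems of classical root systems are classical, so it is
enough to find $t$ with $\Psi\subseteq\Phi_t\subsetneq\Phi$ whenever $\Phi$ is
irreducible and $\Psi\ne\Phi$. Types $A$ and $D$ were treated above. In types
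$B_n$ and $C_n$, the roots are $\pm\ep_i\pm\ep_j$ and $\pm c\,\ep_i$, where
$c=1$ and $c=2$, respectively.

If $\Psi$ contains no root $c\,\ep_i$, take a generic element $t$ of the form
$(t_1,0)$ in type $B_n$, and of the form $(0,t_2)$ in type $C_n$. Then $\Phi_t$
consists of the roots $\pm\ep_i\pm\ep_j$.

Otherwise, join $i$ and $j$ by an edge whenever $\Psi$ contains $\ep_i+\ep_j$ or
$\ep_i-\ep_j$. If this graph were connected, then $\Psi$ would contain every
$c\,\ep_i$, and hence every root. So we may define a homomorphism
$\chi:\Z^n\to\mathbb F_2$ by sending $\ep_i$ to $1$ on one connected component
and to $0$ on the others. We take $t=(0,\chi)$ in type $B_n$ and $t=(\chi,0)$ in
type $C_n$. The roots outside $\Phi_t$ are the $\pm\ep_i\pm\ep_j$ with
$\chi(\ep_i)\ne\chi(\ep_j)$, which proves (i).

It remains to treat types $F_4$ and $G_2$. In type $F_4$, the long roots are
$\pm\ep_i\pm\ep_j$, and the short roots are $\pm\ep_i$ and
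$\frac12(\pm1,\pm1,\pm1,\pm1)$. The roots of each length fall into three classes
of type $4A_1$, which $W$ permutes transitively. Two roots of the same length in
different classes generate a subsystem of type $A_2$.

If the short roots of $\Psi$ lie in one class, we may take it to be
$\{\pm\ep_i\}$. We then use $p=2$ and $t=(t_1,0)$, where $t_1$ has kernel
$\Z^4$. If the long roots of $\Psi$ lie in one class, we may take it to be
$\{\pm\ep_1\pm\ep_2,\pm\ep_3\pm\ep_4\}$. We then use $p=2$ and $t=(0,t_2)$,
where $t_2(x)=x_1+x_2$ modulo $2$. In both cases $\Phi_t$ is classical and
contains $\Psi$, so (i) applies.

Otherwise, $\Psi$ contains both a long and a short $A_2$. No irreducible
classical system does so. Hence either $\Psi=\Phi$, or $\Psi$ is the union of a
long $A_2$ and the short $A_2$ orthogonal to it. The latter is the Borel--de
Siebenthal subsystem with $Q/\Z\Psi\cong\Z/3$, and Lemma \ref{lem:lattice}
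applies with $p=3$.

In type $G_2$ with $p=3$, generic elements $(t_1,0)$ and $(0,t_2)$ give the long
and the short $A_2$. Every other proper subsystem consists of at most two
orthogonal pairs of roots, and Lemma \ref{lem:lattice} applies with $p=2$.
\end{proof}

\subsection{The Joseph basis}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\Psi$ be a subsystem of an irreducible root system $\Phi$. If $(\Phi,\Psi)$
has type $(E_8,A_5+A_2+A_1)$, let $p=0$. Otherwise, let $p$ be any
characteristic for which $\Psi$ is $p$-admissible; one exists by Proposition
\ref{prop:adm}. Let $\mathcal J$ be the set of Joseph polynomials in
characteristic $p$ that lie in $\macd{\Phi}{\Psi}$.
\begin{enumerate}
\item[{\rm (i)}] The set $\mathcal J$ is a basis of $\macd{\Phi}{\Psi}$.
\item[{\rm (ii)}] Every positive Macdonald root of type $\Psi$ is a nonnegative
rational combination of $\mathcal J$. If $\Psi$ is $p$-admissible, then the
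coefficients are integers.
\item[{\rm (iii)}] If $s$ is a simple reflection and $J\in\mathcal J$, then
either $s(J)=-J$, or $s(J)-J$ is a nonnegative integer combination of elements
of $\mathcal J$ that are negated by $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi'$ be a conjugate of $\Psi$. We first show that $\pi_{\Psi'}$ is a
nonnegative combination of Joseph polynomials of $\Phi$. If $\Psi$ is
$p$-admissible, then so is $\Psi'$, and $\pi_{\Psi'}$ is the Joseph polynomial
of the orbital variety $\{0\}$ of $\Psi'$. Applying Theorem \ref{thm:degen} at
each step of a chain from $\Psi'$ up to $\Phi$ gives the required expansion,
with integer coefficients.

In the exceptional case we follow Joseph \cite{Jos} and work over $\mathbb C$.
Since $\Psi'$ is the set of roots in the kernel of a character of $Q$, there is
a strictly dominant rational weight $\lambda$ whose integral root system is
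$\Psi'$. Let $W'$ be the Weyl group of $\Psi'$, and let $\rho$ be half the sum
of $\Phi^+$. The simple module of highest weight $\lambda-\rho$ has character
\[
\frac{\sum_{w\in W'}\mathrm{sgn}(w)\,e^{w\lambda-\rho}}
{\prod_{\al\in\Phi^+}(1-e^{-\al})};
\]
see \cite{Jan}. By \cite{Jos}, the components of the associated variety of this
module are orbital varieties, and the lowest degree term of the numerator is the
sum of their Joseph polynomials, counted with multiplicity. By the computation
in Weyl's dimension formula, this term is a positive rational multiple of
$\pi_{\Psi'}$, as required.

It follows that the irreducible module $\macd{\Phi}{\Psi}$ lies in the span of
the Joseph polynomials. By Theorem \ref{thm:joseph} this span is
multiplicity-free, so $\macd{\Phi}{\Psi}$ is one of the submodules described
there. This proves (i) and (ii), and (iii) follows from Proposition
\ref{prop:hotta}.
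\end{proof}

We call $\mathcal J$ the \emph{Joseph basis} of $\macd{\Phi}{\Psi}$ in
characteristic $p$.

\begin{rmk}\label{rmk:neg}
If $s$ is simple and $J\in\mathcal J$, then $(1+s)J$ is a nonnegative
combination of $\mathcal J$ by (iii). So if $s$ negates a nonnegative
combination of $\mathcal J$, then it negates every element of $\mathcal J$ that
occurs in it.
\end{rmk}

\section{Orthogonal roots}\label{sec:nroots}

In this section, $\Phi$ has rank $n$ and type $E_7$, $E_8$, or $D_n$ for $n\ge4$
even, and roots have squared length $2$. A positive $n$-root is a product of $n$
orthogonal positive roots, called its \emph{components}. These products are the
positive Macdonald roots of type $nA_1$ \cite[Lemma 3.2]{GX}. We will compute
the Joseph basis of $\macd{\Phi}{nA_1}$ in characteristic $2$.

\subsection{Noncrossing \texorpdfstring{$n$}{n}-roots}
We need the following results of Green and Xu. Let $\gamma$ be a positive
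$n$-root. Four of its components are called \emph{coplanar} if they lie in a
subsystem of type $D_4$.

\begin{enumerate}
\item[(G1)] A positive root $\al$ that is not a component of $\gamma$ is
orthogonal to all but four components $\be_1,\dots,\be_4$. We have
$2\al=\pm\be_1\pm\be_2\pm\be_3\pm\be_4$, and the five roots lie in a subsystem
of type $D_4$ \cite[Proposition 3.8]{GX}. We say that $\al$ \emph{moves} this
quadruple.
\item[(G2)] Let $\delta_1,\dots,\delta_4$ be the simple roots of a subsystem of
type $D_4$, with $\delta_2$ at the branch node. Its positive roots split into
three orthogonal quadruples, namely the \emph{alignment} and the \emph{nesting}
\[
\{\delta_1,\ \delta_3,\ \delta_4,\ \delta_1+2\delta_2+\delta_3+\delta_4\},\quad
\{\delta_2,\ \delta_1+\delta_2+\delta_3,\ \delta_1+\delta_2+\delta_4,\
\delta_2+\delta_3+\delta_4\},
\]
and a third called the \emph{crossing}. The product of the crossing is the sum
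of the other two products. The reflection in a root of one quadruple exchanges
the other two, up to signs \cite[Theorem 3.10 and its proof]{GX}.
\item[(G3)] Two distinct coplanar quadruples of $\gamma$ that intersect lie in a
common subsystem of type $D_6$ \cite[Proposition 3.20]{GX}.
\item[(G4)] There is a unique positive $n$-root $\theta_A$ all of whose coplanar
quadruples are alignments. If $\gamma\ne\theta_A$, then some simple root moves a
crossing or a nesting of $\gamma$ \cite[Propositions 4.7 (i) and 4.11]{GX}.
\item[(G5)] The set $\Be$ of positive $n$-roots with no crossing is a basis of
$\macd{\Phi}{nA_1}$. If $\be\in\Be$ and the simple root $\al_i$ is not a
component of $\be$, then $(s_i-1)\be$ is an element of $\Be$ that has $\al_i$ as
a component \cite[Theorems 5.5 and 5.7]{GX}.
\end{enumerate}

Note that a simple root of $\Phi$ that lies in a subsystem is also a simple root
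of that subsystem.

\begin{lemma}\label{lem:step}
Let $\delta$ be a component of $\be\in\Be$ that is not simple. Then some simple
root moves a quadruple $R$ of $\be$ that contains $\delta$, where either
\begin{enumerate}
\item[{\rm (i)}] $R$ is a nesting whose lowest root has smaller height than
$\delta$, or
\item[{\rm (ii)}] $R$ is an alignment whose highest root is $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a simple root $\al$ with $(\al,\delta)=1$. Then $\al$ is not a component
of $\be$, and it moves a quadruple $R$ containing $\delta$. In the notation of
(G2), $\al$ is one of the $\delta_i$. The root $\delta$ is not one of them,
because $(\al,\delta)=1$. Since $R$ is not a crossing, the result follows from
the lists in (G2).
\end{proof}

\begin{lemma}\label{lem:base}
If a positive $n$-root $\gamma$ is divisible by every simple component of
$\theta_A$, then $\gamma=\theta_A$.
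\end{lemma}

\begin{proof}
We show by induction on height that each component $\delta$ of $\theta_A$ is a
component of $\gamma$. Suppose that $\delta$ is not simple. By Lemma
\ref{lem:step}, we have $\delta=\delta_1+2\delta_2+\delta_3+\delta_4$, where
$\delta_1,\delta_3,\delta_4$ are components of $\theta_A$ of smaller height.
They are components of $\gamma$ by induction, and each has inner product $-1$
with $\delta_2$. By (G1), we have
$2\delta_2=-\delta_1-\delta_3-\delta_4\pm\delta'$ for some component $\delta'$
of $\gamma$. Hence $\delta'=\delta$.
\end{proof}

Let $h(\gamma)$ be the sum of the heights of the components of $\gamma$.

\begin{lemma}\label{lem:descent}
If $\be\in\Be$ and $\be\ne\theta_A$, then there are adjacent simple roots
$\al_i$ and $\al_j$ such that $\al_i$ is a component of $\be$, and such that
$\be'=(s_j-1)\be$ is an element of $\Be$ with $h(\be')<h(\be)$.
\end{lemma}

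\begin{proof}
By (G4), some nesting of $\be$ is moved by a simple root. Among these nestings,
choose $R$ so that its lowest root $\delta$ has the least possible height, and
let $\al_j$ be a simple root that moves $R$. In the notation of (G2), we have
$\delta=\delta_2$ and $\al_j\in\{\delta_1,\delta_3,\delta_4\}$, so that
$(\delta,\al_j)=-1$.

We claim that $\delta$ is simple. If not, then Lemma \ref{lem:step} and the
choice of $R$ show that $\delta$ is the highest root of an alignment $R'$ of
$\be$. By (G3), $R$ and $R'$ lie in a subsystem of type $D_6$. Choose
coordinates in which its positive roots are the $\ep_a\pm\ep_b$ with $a<b$. Each
of its subsystems of type $D_4$ is supported on four indices $a<b<c<d$, and has
branch node $\ep_b-\ep_c$ and highest root $\ep_a+\ep_b$. Thus $\delta$ is both
a difference and a sum of two coordinate vectors, which is a contradiction.

So $\delta$ is a simple root $\al_i$, adjacent to $\al_j$. By (G2), the element
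$\be'$ is obtained from $\be$ by replacing $R$ with the corresponding alignment.
This subtracts $2\al_i$ from the sum of the components, and $\be'\in\Be$ by
(G5).
\end{proof}

\subsection{Identification of the two bases}
Let $\gamma$ be a positive $n$-root, and let $\Psi$ consist of its components
and their negatives. By (G1), the group $Q/\Z\Psi$ is an elementary abelian
$2$-group. If $p=2$, it therefore embeds in $k$, which gives $t\in\ft$ with
$\Phi_t=\Phi\cap\Z\Psi=\Psi$. We define
\[
K_\gamma=\Cone(Ut-t)\subseteq\fn .
\]
Since $U=U^t(U\cap M)$ and $M$ fixes $t$, this is the cone of Theorem
\ref{thm:degen} for $D=\{0\}$.

\begin{theorem}\label{thm:nroots}
Let $\Phi$ have type $E_7$, $E_8$, or $D_n$ for $n$ even, and let $p=2$.
\begin{enumerate}
\item[{\rm (i)}] The Joseph basis of $\macd{\Phi}{nA_1}$ is the noncrossing
basis $\Be$. Thus each $\be\in\Be$ is the class of a unique orbital variety
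$C_\be$.
\item[{\rm (ii)}] If $\gamma$ is a positive $n$-root, then every irreducible
component of $K_\gamma$ has the form $C_\be$. The coefficient of $\be$ in
$\gamma$ is the multiplicity of $K_\gamma$ along $C_\be$.
\item[{\rm (iii)}] A positive $n$-root $\gamma$ is noncrossing if and only if
$K_\gamma$ is irreducible and generically reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $E=\macd{\Phi}{nA_1}$, and let $E_i$ be the $(-1)$-eigenspace of $s_i$ on
$E$. Since $E_i=(s_i-1)E$, it follows from (G5) that $E_i$ is spanned by the
elements of $\Be$ that have $\al_i$ as a component.

If $\al_i$ and $\al_j$ are adjacent, then no $n$-root has both as components, so
$E_i\cap E_j=0$. In other words, the sign representation of
$\langle s_i,s_j\rangle$ does not occur in $E$. Hence $E_i$ lies in a sum of
copies of the reflection representation of this group, and computing in that
representation gives
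\begin{equation}\label{eq:star}
(s_i-1)(s_j-1)f=f\qquad\text{for all }f\in E_i .
\end{equation}

By Theorem \ref{thm:main}, each $\be\in\Be$ is a nonnegative integer combination
of the Joseph basis $\mathcal J$. We prove that $\be\in\mathcal J$ by induction
on $h(\be)$. Let $J$ be an element of $\mathcal J$ that occurs in $\be$. It
suffices to show that $J$ is proportional to $\be$. Indeed, we then have
$\be=cJ$ for a positive integer $c$. As a polynomial in the simple roots, $J$
has integer coefficients and $\be$ is primitive by Gauss's lemma, so $c=1$.

Suppose that $\be=\theta_A$. By Remark \ref{rmk:neg}, we have $J\in E_i$ for
every simple component $\al_i$ of $\theta_A$. By Lemma \ref{lem:base}, the
intersection of these spaces is $\Q\theta_A$, as required.

Now suppose that $\be\ne\theta_A$, and take $\al_i$, $\al_j$, and $\be'$ as in
Lemma \ref{lem:descent}. Then $\be'\in\mathcal J$ by induction. By Remark
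\ref{rmk:neg}, each $J$ that occurs in $\be$ lies in $E_i$, and hence does not
lie in $E_j$. By Theorem \ref{thm:main} (iii), each of the elements $(s_j-1)J$
is then a nonnegative combination of $\mathcal J$. A positive combination of
these elements equals the single basis element $\be'$, so each of them is a
multiple of $\be'$. Applying $s_i-1$ and using \eqref{eq:star}, we find that $J$
is a multiple of $(s_i-1)\be'=\be$.

We have shown that $\Be\subseteq\mathcal J$. Both sets are bases of $E$, so (i)
holds. Part (ii) follows from (i) and Theorems \ref{thm:joseph} and
\ref{thm:degen}, and (iii) follows from (ii).
\end{proof}

The operators $s_j-1$ in this proof play the part of the star operations of
Kazhdan and Lusztig \cite{KL}.

\begin{rmk}\label{rmk:cat}
Consider the category of coherent sheaves on $\fn$ whose support lies in the
union of the $C_\be$, and take its quotient by the sheaves whose support has
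codimension greater than $n$. This is a finite length category, with simple
objects $\mathcal O_{C_\be}$. Theorem \ref{thm:nroots} identifies its
Grothendieck group with the lattice spanned by the $n$-roots, in such a way that
$\mathcal O_{K_\gamma}$ has class $\gamma$. The coefficients in
\cite[Remark 5.8 (i)]{GX} are therefore the composition multiplicities
$[\mathcal O_{K_\gamma}:\mathcal O_{C_\be}]$.
\end{rmk}

\section{Examples}\label{sec:examples}

We illustrate the construction in three settings.

\subsection{Ordinary roots}
Let $\Phi$ have type $A_2$, and let $t=\mathrm{diag}(0,1,0)$, so that
$\Phi_t=\{\pm(\al_1+\al_2)\}$. In the space of strictly upper triangular
matrices, $Ut-t$ is the hypersurface $x_{13}=x_{12}x_{23}$. Its asymptotic cone
is $x_{12}x_{23}=0$, and the two components have classes $\al_1$ and $\al_2$.

More generally, let $p=0$ and $\Phi_t=\{\pm\al\}$, where $\al=\sum c_i\al_i$ is
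a positive root. Then the cone is defined by the monomial $\prod x_i^{c_i}$,
where $x_i$ is the coordinate on $\VV_{\al_i}$. So Theorem \ref{thm:degen}
recovers the expansion of a root into simple roots, and the cones need not be
reduced.

\subsection{Type \texorpdfstring{$B_n$}{B}}
Choose a partition of $\{1,\dots,n\}$ into blocks, and let $F$ be a union of
blocks. The polynomial
\[
\prod_{i\in F}\ep_i\ \prod_{\substack{i<j\\ \text{in the same block}}}
(\ep_i^2-\ep_j^2)
\]
is a positive Macdonald root, and every irreducible representation of $W(B_n)$
is generated by a polynomial of this form \cite{Mac}. If $F$ contains two or
more blocks, the underlying subsystem is not closed. By Proposition
\ref{prop:adm} (i), all of these polynomials are nonnegative integer
combinations of a single linearly independent family, namely the Joseph
polynomials of $I\oplus\fg/I$ in characteristic $2$.

\subsection{The need for bad characteristic}\label{sec:needtwo}
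In characteristic zero, the representations spanned by Joseph polynomials are
the Springer representations attached to trivial local systems \cite{Hot}. In
type $D_{2r}$, the representation $\macd{\Phi}{nA_1}$ is labelled by the
bipartition $((r,r),\emptyset)$. In types $E_7$ and $E_8$, it is $15'_a$ and
$50_x$, respectively. By the descriptions in \cite[Sections 1.1 and 3.5]{Lus},
the only one of these that is attached to a trivial local system in
characteristic zero is the one in type $D_4$. In every other case, no $n$-root
is a linear combination of complex Joseph polynomials, even if negative
coefficients are allowed.

\section{Concluding remarks}\label{sec:conclusions}

\subsection{The choice of characteristic}
A subsystem may be $p$-admissible for several values of $p$. We have not shown
that the resulting Joseph bases agree. We have also not shown that the
coefficients for $A_5+A_2+A_1$ in type $E_8$ are integers.

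\subsection{Nonnesting bases}
Green and Xu also construct a \emph{nonnesting} basis of $n$-roots, and prove
that it is unitriangular with respect to the noncrossing basis
\cite[Theorem 5.16]{GX}. Our methods do not produce an analogue of this basis
for a general subsystem. It is natural to ask whether the positive Macdonald
roots always contain a basis that is triangular with respect to the Joseph
basis. For a $p$-admissible subsystem, this would mean that some of the
degenerations of Section \ref{sec:pos} can be listed so that each contributes
exactly one new orbital variety.

\end{document}
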